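# A short proof of the splitting formula for the domination polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Splitting Formula Theorem of Kotek, Preen, Simon, Tittmann and Trinks computes the domination polynomial of a graph from the two sides of an arbitrary vertex separator. We prove it from the definition, using one alternating sum and one product of $3\times3$ matrices. The same sum gives their general vertex and edge recurrences in a few lines. It also gives a new edge recurrence with six terms instead of nine.

## 1. The theorem

Graphs are finite and simple. A set $W\subseteq V(H)$ *dominates* $H$ if its closed neighbourhood $N[W]$ is $V(H)$. The *domination polynomial* is
$$D(H)=\sum_{W\text{ dominates }H}x^{|W|}.$$
The graph with no vertices has $D=1$. We work over $\mathbb Q(x)$.

Given $X\subseteq V(H)$ and $a\in\{0,1,2\}^X$, form $H_a$ from $H$ by treating each $v\in X$ as follows:

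- if $a_v=0$, delete $v$;
- if $a_v=1$, do nothing;
- if $a_v=2$, attach a new leaf to $v$.

Let $M$ be the following matrix, with rows and columns indexed by $0,1,2$:
$$M=\begin{pmatrix}1&1&x\\ 1&x&2x+x^2\\ x&2x+x^2&x+3x^2+x^3\end{pmatrix}.$$

**Theorem 1 (Splitting Formula, [1, Theorem 5.14]).** *Let $G$ be the union of subgraphs $G^1$ and $G^2$, and let $X=V(G^1)\cap V(G^2)$. Then $M$ is invertible and*
$$D(G)=\sum_{a,b\in\{0,1,2\}^X}D(G^1_a)\,D(G^2_b)\prod_{v\in X}(M^{-1})_{a_v,b_v}.\tag{1}$$

In [1] this is written $D(G,x)=\mathbf d_X(G^1)^T\,\mathbf M_X^{-1}\,\mathbf d_X(G^2)$. There $\mathbf d_X(H)$ is the vector of all $D(H_a)$ and $\mathbf M_X=M^{\otimes X}$, so the product in (1) is the $(a,b)$ entry of $\mathbf M_X^{-1}$. The index $(A,B)$ used in [1], with $A\subseteq B\subseteq X$, corresponds to the $a$ that is $2$ on $A$, $0$ on $B\setminus A$ and $1$ elsewhere.

The set $X$ is arbitrary and may span edges. The assumption in [1] that $G^1$ and $G^2$ share no edge is not needed.

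### Previous work

The only earlier proof that I know is the original one [1, Sections 4 and 5]. It sorts partial dominating sets by whether each vertex of $X$ is chosen, dominated or undominated, which gives a vector of $3^{|X|}$ auxiliary polynomials for each side. It then has three stages:

1. It proves a gluing formula for these vectors (Lemma 5.10 and Theorem 5.11).
2. It converts them to the vectors $\mathbf d_X$ by applying the gluing formula to a family of auxiliary splittings (Proposition 5.13, extending Theorem 4.3).
3. It inverts and combines the resulting Kronecker powers (Lemma 4.4 and Propositions 5.6 and 5.7).

Our ingredients are known, although we prove everything we use. Identity (2) below is the inclusion–exclusion formula of Dohmen and Tittmann [2, Theorem 5.3] with its powers of $1+x$ expanded. Another equivalent form is in [3]. The colourings it sums over are the configurations of the Widom–Rowlinson model, and they also appear in a proof that the number of dominating sets is odd [4]. Gluing weighted colourings along a separator is standard for graph homomorphisms [5]. A related change of states speeds up the counting of dominating sets on tree decompositions [6].

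### What is new

The contribution is the proof in Section 2. The observation behind it is that, in the sum (2), deleting a vertex or attaching a leaf just multiplies each term by a scalar. So (1) can be checked term by term, with no auxiliary polynomials or auxiliary splittings. The recurrence in Theorem 2(c) is also new, as far as I know.

## 2. Proof of Theorem 1

A *colouring* of a graph $H$ is a map $\sigma:V(H)\to\{+,0,-\}$ such that no edge joins a $+$ vertex to a $-$ vertex. Its *weight* is
$$w(\sigma)=\prod_{v\in V(H)}\lambda_{\sigma(v)},\qquad\text{where }(\lambda_+,\lambda_0,\lambda_-)=(x,1,-1).$$

**Step 1: $D$ is a sum over colourings.** Fix the set $W$ of $+$ vertices. The $-$ vertices then form an arbitrary subset $U$ of $V(H)\setminus N[W]$. These colourings have total weight $x^{|W|}\sum_U(-1)^{|U|}$, which is $x^{|W|}$ if $W$ dominates $H$ and $0$ otherwise. Hence
$$D(H)=\sum_{\sigma}w(\sigma).\tag{2}$$

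**Step 2: the operations are scalar factors.** The colour $0$ has weight $1$ and constrains no neighbour, so deleting $v$ is the same as requiring $\sigma(v)=0$. For a new leaf at $v$, summing over its allowed colours gives the factor $x+1$, $\;x+1-1$ or $1-1$, according as $\sigma(v)$ is $+$, $0$ or $-$. So (2), applied to $H_a$, becomes a sum over the colourings of $H$:
$$D(H_a)=\sum_\sigma w(\sigma)\prod_{v\in X}F_{a_v,\sigma(v)},\qquad F=\begin{pmatrix}0&1&0\\1&1&1\\1+x&x&0\end{pmatrix}.\tag{3}$$
The rows of $F$ are indexed by $0,1,2$ and its columns by $+,0,-$.

**Step 3: substitute.** Put $\Lambda=\operatorname{diag}(x,1,-1)$. Multiplying out gives
$$F\Lambda F^T=\begin{pmatrix}0&1&0\\x&1&-1\\x+x^2&x&0\end{pmatrix}\begin{pmatrix}0&1&1+x\\1&1&x\\0&1&0\end{pmatrix}=M.$$
Since $\det F=1+x\neq0$, the matrix $M$ is invertible and $F^TM^{-1}F=\Lambda^{-1}$.

Now insert (3) into the right side of (1). The sum over $a$ and $b$ factors over the vertices of $X$, leaving
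$$\sum_{\sigma,\tau}w(\sigma)w(\tau)\prod_{v\in X}(F^TM^{-1}F)_{\sigma(v),\tau(v)}
=\sum_{\sigma|_X=\tau|_X}\frac{w(\sigma)\,w(\tau)}{\prod_{v\in X}\lambda_{\sigma(v)}},$$
where $\sigma$ and $\tau$ are colourings of $G^1$ and $G^2$.

Every edge of $G$ lies in $G^1$ or $G^2$, so a pair $(\sigma,\tau)$ that agrees on $X$ is the same thing as a colouring of $G$. The fraction is the weight of that colouring. By (2), the sum is $D(G)$. $\qquad\blacksquare$

**Why this is shorter.** The states used in [1] change under gluing, because a vertex undominated on one side may be dominated from the other. They also change when a vertex is deleted or a leaf is attached. The first two stages of the original proof keep track of these changes. A colour is a summation variable that none of these operations changes, so gluing is just agreement on $X$. What remains of the linear algebra is $M=F\Lambda F^T$, a diagonal version of the factorization in [1, Lemma 4.4].

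## 3. The recurrences

This section is not needed for Theorem 1. It shows that (2) also gives the vertex and edge recurrences of [1] for arbitrary graphs, and a shorter one.

For a vertex $u$, the graph $H/u$ is obtained by making $N(u)$ a clique and deleting $u$. For an edge $e$, the graph $H/e$ is the usual contraction, with parallel edges merged. Put
$$S_u(H)=D(H/u)+D(H-N_H[u]).$$
Let $p_u(H)$ be the sum of $x^{|W|}$ over the dominating sets $W$ of $H-u$ that avoid $N_H(u)$.

**Theorem 2.** *Let $u$ be a vertex of $G$. In (b) and (c), let $e=uv$ be an edge of $G$, and let $c$ be the vertex of $G/e$ obtained from $e$. Then:*

(a) $\;D(G)=D(G-u)+xS_u(G)-(1+x)\,p_u(G)$;

(b) $\;D(G)=D(G-e)+\dfrac{x}{x-1}\bigl[S_u(G-e)+S_v(G-e)-S_u(G)-S_v(G)\bigr]$;

(c) $\;D(G)=D(G-u)+D(G-v)-xD(G-u-v)+(x-1)D(G/e)+xS_c(G/e)$.

Parts (a) and (b) are Theorems 2.1 and 2.3 of [1], where (a) is also credited independently to Alikhani.

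*Proof.* Let $Z_u^+(H)$ and $Z_u^-(H)$ be the total weights of the colourings of $H$ in which $u$ has colour $+$ and $-$, respectively. We claim that
$$D(H)-D(H-u)=Z_u^+(H)+Z_u^-(H),\qquad S_u(H)=\frac{Z_u^+(H)}{x}-Z_u^-(H).\tag{4}$$
The first identity holds because deleting $u$ means colouring it $0$.

For the second, consider the colourings of $H-u$ with no $-$ on $N(u)$, and those with no $+$ on $N(u)$. These two families have total weights $Z_u^+(H)/x$ and $-Z_u^-(H)$. Their union is the set of colourings of $H/u$. Their intersection consists of the colourings that are $0$ on $N(u)$, so it has total weight $D(H-N[u])$. The weights of two families add up to the weight of their union plus that of their intersection. This proves (4).

(a) By (4),
$$D(G)-D(G-u)-xS_u(G)=(1+x)Z_u^-(G).$$
Step 1, applied in $G-u$ to each $W$ that avoids $N(u)$, gives $-Z_u^-(G)=p_u(G)$.

(b) The colourings of $G-e$ that are not colourings of $G$ give $(u,v)$ the colours $(+,-)$ or $(-,+)$. Let $\alpha$ and $\beta$ be the total weights of these two kinds. Then $D(G)=D(G-e)-(\alpha+\beta)$. By (4), the bracket in (b) equals
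$$\Bigl(\frac{\alpha}{x}-\beta\Bigr)+\Bigl(\frac{\beta}{x}-\alpha\Bigr)=-\frac{x-1}{x}\,(\alpha+\beta),$$
as required.

(c) The colourings of $G$ in which $u$ or $v$ has colour $0$ have total weight
$$D(G-u)+D(G-v)-D(G-u-v).$$
In every other colouring, $u$ and $v$ have the same nonzero colour. These correspond to the colourings of $G/e$ in which $c$ has that colour, with one extra factor $x$ or $-1$ in the weight. Writing $Z^\pm=Z_c^\pm(G/e)$, their total weight is
$$xZ^+-Z^-=(x-1)(Z^++Z^-)+x\Bigl(\frac{Z^+}{x}-Z^-\Bigr).$$
By (4), this equals $(x-1)\bigl(D(G/e)-D(G-u-v)\bigr)+xS_c(G/e)$. Adding the two totals gives (c). $\qquad\blacksquare$

Open Problem 1 of [1] asks whether simple graph operations give a simpler recurrence for arbitrary graphs. Part (c) does so in three concrete respects. It has six domination polynomials on the right, where (b) has nine. Its coefficients lie in $\mathbb Z[x]$, so it can be evaluated at $x=1$ to count dominating sets. Finally, every graph on the right has fewer vertices than $G$. Together with $D=x^n$ for the edgeless graph on $n$ vertices, (c) determines the domination polynomial of every graph.

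## References

Theorem numbers refer to the arXiv versions.

[1] T. Kotek, J. Preen, F. Simon, P. Tittmann and M. Trinks, Recurrence relations and splitting formulas for the domination polynomial, *Electron. J. Combin.* 19(3) (2012), P47. arXiv:1206.5926.

[2] K. Dohmen and P. Tittmann, Domination reliability, *Electron. J. Combin.* 19 (2012), P15. arXiv:1103.3854.

[3] T. Kotek, J. Preen and P. Tittmann, Subset-sum representations of domination polynomials, arXiv:1207.2430.

[4] A. E. Brouwer, P. Csorba and A. Schrijver, The number of dominating sets of a finite graph is odd, preprint, 2009.

[5] M. Freedman, L. Lovász and A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, *J. Amer. Math. Soc.* 20 (2007), 37–51. arXiv:math/0404468.

[6] J. M. M. van Rooij, H. L. Bodlaender, E. J. van Leeuwen, P. Rossmanith and M. Vatshelle, Fast dynamic programming on graph decompositions, arXiv:1806.01667.
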